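\documentclass[prl,aps,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\begin{document}

\title{Long-range interactions and arbitrary bound states of optical
localized structures under Fourier filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, from the full model of a nonlinear interferometer, how a Fourier
mask acts on optical localized structures (LS). A sharp aperture of radius $Q$
produces tails and forces that decay as the power $-3/2$ of the distance,
instead of exponentially. When the force amplitude is not zero, the distant
bound states lie at $QR_n\simeq(n+3/4)\pi$, whatever the other parameters. We
then show that an arbitrarily weak change of the mask can turn any sufficiently
dilute arrangement of $N$ points of the plane into the exact centers of a stable
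bound state, with a relaxation rate that does not vanish as the arrangement
grows.
\end{abstract}

\maketitle

Many media driven far from equilibrium can confine a pattern to an isolated spot
on a uniform background \cite{Riecke}. Such spots feel each other through their
tails, and oscillating tails lock them at a discrete set of distances
\cite{Aranson,Malomed}. For exponentially decaying tails this picture has become
a rigorous theory \cite{Ei,Zelik}, which includes some nonlocal equations
\cite{EiIshii}. Slowly decaying coupling kernels are known to pass their decay
on to fronts and pulses \cite{Oto,Scheel}.

In optics, bound states of localized structures (LS) were observed in a single
feedback system \cite{Schaepers}. Ramazza \emph{et al.} \cite{Ramazza} then
tuned them with an aperture in a Fourier plane. They found that a narrow aperture
imposes its cutoff wavenumber on the tails, and that the bound states are spaced
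by one tail wavelength. They interpreted the data with the exponential
Swift-Hohenberg law of Ref.~\cite{Aranson}. Fourier control of LS was pursued in
Ref.~\cite{Guetlich03}, and arrays have been pinned by external modulations
\cite{Bortolozzo,Guetlich07}. For temporal solitons, which live in one dimension,
sharp filters give sinc-like pulses \cite{Xue}. Their separations can be set by
spectral sidebands \cite{Wang}, by echoes \cite{Javaloyes,Nimmesgern} or by a
programmable shaper \cite{Liu}, and inverse problems for their spectra and
interactions are under study \cite{Chuchalin,Silvestri}.

As far as we know, the interaction law imposed by an aperture has not been
derived, and it is not known which planar bound states a filter can produce. We
address both questions in the model of the experiment, with no reduction to an
order parameter equation. Theorems 1 and 2 give the tails, the force and the
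positions of the distant bound states. Theorem 3 extends the one-parameter tuning
of Ref.~\cite{Ramazza} to arbitrary pair potentials and arbitrary dilute
clusters, while the system stays translation invariant. The work is entirely
analytical.

The system is a liquid crystal light valve in a feedback loop \cite{Ramazza}. In
units of its response time and diffusion length, the phase obeys
\begin{equation}
\partial_t\varphi=-(\varphi-\varphi_0)+\nabla^2\varphi
+\kappa\,|P(Be^{-i\varphi}+C)|^2,\qquad x\in\R^2 .
\label{model}
\end{equation}
Here $\kappa>0$ is proportional to the input intensity, and $B=\cos^2\theta$,
$C=\sin^2\theta$ are set by the polarizer angle. The operator $P$ multiplies the
transform $\hat f(q)=\int fe^{-iq\cdot x}dx$ by $p(q)=M(q)e^{il|q|^2/2k_0}$,
where $M$ is the mask, $l$ the propagation length and $k_0$ the optical
wavenumber. Any bounded mask can be made passive by dividing it by a constant and
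raising $\kappa$. We call a mask \emph{round} if it is radial, has compact
support, and is smooth up to a circle $|q|=Q$ from both sides. Jumps are written
$[p]=p(Q-)-p(Q+)$. The main example is the iris, with $M=1$ for $|q|\le Q$ and
$M=0$ outside.

Let $\varphi_h$ be a uniform stationary state. Put $u=\varphi-\varphi_h$,
$b=Be^{-i\varphi_h}$, $E_h=p(0)(b+C)$ and $w(u)=b(e^{-iu}-1)$. Then
\begin{equation}
\partial_tu=\cF(u)\equiv(\nabla^2-1)u+\kappa\left(|E_h+Pw(u)|^2-|E_h|^2\right).
\label{eq}
\end{equation}
The uniform state damps the wavenumber $q$ at the rate
$\lambda(q)=1+q^2-2\kappa\re(-ib\bar E_hp)$. We work in the Sobolev algebra
$H^2(\R^2)$, with norm $\|\cdot\|$, where Eq.~(\ref{eq}) is parabolic with a
smooth nonlinearity. The $L^2$ pairing is $\langle\cdot,\cdot\rangle$, and
$\lesssim$ means an inequality up to a constant.

A \emph{stable LS} is a nonzero radial stationary solution $U\in H^2$, with
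$\inf\lambda>0$, whose linearization $L=D\cF(U)$ has a semisimple double
eigenvalue $0$ and the rest of its spectrum in $\re z\le-\beta_0<0$. Let
$\Psi=(\Psi^1,\Psi^2)$ be the adjoint zero modes, with
$\langle\Psi^i,\partial_jU\rangle=\delta_{ij}$, and set
\[
W=w(U),\quad e=PW,\quad E=E_h+e,\quad G=\bar E\Psi,\quad \chi=PG .
\]
The adjoint equation reads $(1-\nabla^2)\Psi=2\kappa\re[-i(b+W)\chi]$, so $\Psi$
is smooth and bounded. By symmetry $\hat G(q)=-ig(|q|)\,q/|q|$ for a complex
function $g$. We call the LS \emph{steerable} if $p\,g\hat W$ is not identically
zero. This holds whenever a small lateral offset of the feedback makes the LS
drift at first order, because the drift velocity per unit offset is
\[
\mu=\langle\Psi^1,(1-\nabla^2)\partial_1U\rangle
=-2\kappa\re\int p\,g\hat W\,\frac{q_1^2}{|q|}\,\frac{dq}{(2\pi)^2}.
\]

Our theorems apply to any stable LS, so we first check that such objects exist.
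We stabilize a critical droplet by a nonlocal coupling, an idea familiar from
activator-inhibitor systems \cite{Ohta}.

\medskip\noindent\textbf{Proposition.} \emph{Let $\varphi_0=\pi$ and
$31^\circ\le\theta\le59^\circ$. For every $l$, there are $\kappa$ and a round
mask for which a stable, steerable LS exists.}

\smallskip\noindent\emph{Proof.} Put $\cE(\varphi)=Be^{-i\varphi}+C$ and
$f=\pi-\varphi+\kappa|\cE|^2$. At $\kappa_0=\pi/[2(B^2+C^2)]$ we have
$f=-y+K\sin y$, where $y=\varphi-3\pi/2$ and
$K=\pi BC/(B^2+C^2)\in(1,\pi/2]$. Thus $f$ is bistable and balanced, with stable
zeros $\pi\le\varphi_-<\varphi_+\le2\pi$. For $\kappa$ near $\kappa_0$ there is
a decreasing front, $\Theta''+c\Theta'+f(\Theta)=0$, which tends exponentially to
$\varphi_\pm$ \cite{Fife}. Its speed $c$ vanishes at $\kappa_0$ and increases
with $\kappa$. For large $\rho$, take $\varphi_h=\varphi_-$ and
\[
p=1+\rho^{-2}\psi(|q|)\sin(2\rho|q|),\qquad c=\rho^{-1}+t\rho^{-3/2},\quad|t|\le1,
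\]
with a complex $\psi\in C_c^\infty(0,\infty)$ to be chosen.

Let $u_0=\Theta(r-\rho)-\varphi_-$, flattened near $r=0$ with an exponentially
small error. On the support of $\psi$ the transform of $w(u_0)$ is
$O(\rho^{1/2})$. Hence $\cF(u_0)=-t\rho^{-3/2}\Theta'+O(\rho^{-3/2})$ in $L^2$,
whereas $\Theta'(r-\rho)$ has norm of order $\rho^{1/2}$. We use the standard
spectral picture of an interface \cite{Chen}. In each fixed angular sector $m$,
the operator $\nabla^2+f'(\Theta)$ has one eigenvalue tending to zero, and the
rest of its spectrum stays below a fixed negative number. The eigenfunction is
exponentially localized at $r=\rho$, and asymptotically proportional to
$\Theta'$. This holds because the potential is negative away from the ring, and
near the ring the operator tends to $\partial^2+f'(\Theta)$, whose ground state
is $\Theta'$. It survives a uniformly small radial change of the potential.

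By contraction, there is a radial $v\perp\Theta'$ with $\|v\|=O(\rho^{-3/2})$
such that $\cF(u_0+v)$ is a multiple of $\Theta'$. The multiplier is
$-t\rho^{-3/2}+O(\rho^{-2})$, so it vanishes for some $t$. This gives
$U=u_0+v$.

Now write $L=S+\mathcal R$, where $S=\nabla^2-1+2\kappa\re(\bar E\cE')$ is
self-adjoint and $\mathcal Rv=2\kappa\re[\bar E(P-1)(\cE'v)]$ has norm
$O(\rho^{-2})$ on $L^2$. The potential of $S$ is $f'(\Theta)+O(\rho^{-3/2})$. Let
$\nu_m,v_m$ be its top eigenvalue and normalized eigenfunction in sector $m$.
Pairing the two radial equations gives
\[
\nu_m-\nu_1=(1-m^2)\frac{\langle v_m,r^{-2}v_1\rangle}{\langle v_m,v_1\rangle}
=\frac{1-m^2+o(1)}{\rho^2}.
\]
The corresponding eigenvalue of $L$ is $z_m=\nu_m+\delta_m+O(\rho^{-4})$, with
$\delta_m=\langle v_m,\mathcal Rv_m\rangle$. Evaluate $\delta_m$ by the Hankel
transform of order $m$, using
$J_m(s)\sim\sqrt{2/\pi s}\,\cos(s-m\pi/2-\pi/4)$ and the Riemann-Lebesgue lemma:
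\begin{gather*}
\rho^2\delta_m\to\frac{(-1)^m\kappa_0}{\pi\int\Theta'^2}\,
\re\int_0^\infty\psi(q)\mathcal J(q)\,dq,\\
\mathcal J(q)=\iint\big(\bar\cE(\Theta)\Theta'\big)(s)\,
\big(\cE'(\Theta)\Theta'\big)(s')\cos q(s+s')\,ds\,ds' .
\end{gather*}
We have
$\mathcal J(0)=(\cE(\varphi_+)-\cE(\varphi_-))\int_{\varphi_-}^{\varphi_+}
\bar\cE\,d\varphi\ne0$, since $\sin\varphi<0$ in this interval. So we can choose
$\psi$ such that $\rho^2\delta_m\to-(-1)^m$. Translation invariance gives
$z_1=0$, and therefore $\rho^2z_m\to-m^2-(-1)^m$, which is negative for
$m\neq\pm1$. For $|m|\ge m_0$, with $m_0$ large and fixed, the spectrum lies in
$\re z\le\nu_{m_0}+\|\mathcal R\|<0$. Also
$\lambda=q^2-f'(\varphi_-)+O(\rho^{-2})>0$. Finally, $\Psi^1$ is asymptotically a
positive multiple of $\partial_1U$ in $L^2$, so that $\mu>0$.

Fix $\rho$ and cut $p$ off smoothly at a large wavenumber. The nonlinearity, as a
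map from $H^2$ to the algebra $H^{3/2}$, changes little in $C^1$. The implicit
function theorem in the radial class preserves $U$. The spectral gap and the signs
of $\lambda$ and $\mu$ persist, and the double zero is kept by translation
invariance. The mask is $M=pe^{-il|q|^2/2k_0}$. \hfill$\square$

\medskip
We turn to the profile of a single LS under an arbitrary round mask. The mechanism
at work is that of Friedel oscillations \cite{Friedel}: a jump in Fourier space
produces a power law in real space. Define
\begin{equation}
c_Q=\sqrt{\frac{Q}{2\pi^3}},\qquad a=[p]\,\hat W(Q-),\qquad
A=\frac{2\kappa\re(\bar E_ha)}{\lambda(Q+)} .
\label{amp}
\end{equation}

\noindent\textbf{Theorem 1.} \emph{For a stable LS and a round mask, the
functions $U,W,e,\Psi,\chi$ and all their derivatives are $O(r^{-3/2})$, and}
\begin{equation}
(U,\,W,\,e)=c_Q\,\big(A,\,-ibA,\,a-ibp(Q+)A\big)\,
\frac{\cos(Qr-3\pi/4)}{r^{3/2}}+O(r^{-2}).
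\label{tail}
\end{equation}
\emph{Even when $A=0$, the LS does not decay exponentially.}

\smallskip\noindent\emph{Proof.} Put $n=W+ibU=O(U^2)$, and let $\lambda(D)$ be
the multiplier with symbol $\lambda$. The stationary and adjoint equations are
\begin{equation}
\begin{aligned}
\lambda(D)U&=2\kappa\re(\bar E_hPn)+\kappa|e|^2,& e&=P(n-ibU),\\
\lambda(D)\Psi&=2\kappa\re[-ibP(\bar e\Psi)-iW\chi],&\quad
\chi&=P(\bar E_h\Psi+\bar e\Psi).
\end{aligned}
\label{system}
\end{equation}
Let $y=|U|+|e|+|\Psi|+|\chi|\in L^2\cap L^\infty$. Each of $U,e,\Psi,\chi$ is a
finite sum of terms $s(D)f$ with $|f|\lesssim y^2$. Each symbol $s$ is radial,
smooth apart from a jump at $Q$, and equal to a multiple of $(1+q^2)^{-1}$ at
large $q$. Two integrations by parts in the Hankel transform give its kernel at
large $r$:
\begin{equation}
[s]\,\frac{QJ_1(Qr)}{2\pi r}+O(r^{-5/2})
=c_Q[s]\,\frac{\cos(Qr-3\pi/4)}{r^{3/2}}+O(r^{-5/2}).
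\label{kernel}
\end{equation}
Hence $y\lesssim k*y^2$, with $k=(1+r)^{-3/2}+K_0(r)\in L^2$ and $K_0$ the
modified Bessel function.

The weight $\omega=\min\{(1+r)^{3/2},\Lambda\}$ satisfies
$\omega(x)\lesssim\omega(x-z)+\omega(z)$ uniformly in $\Lambda\geq1$. Thus
\[
\omega y\lesssim(\omega k)*y^2+(k*y)\sup(\omega y).
\]
The first term is bounded uniformly in $\Lambda$. The factor $k*y$ tends to zero
at infinity, being a convolution of two $L^2$ functions. We can therefore absorb
the second term outside a fixed disk and let $\Lambda\to\infty$, which gives
$y\lesssim(1+r)^{-3/2}$.

The functions $e$, $\chi$ and
$U=(1-\nabla^2)^{-1}\kappa(2\re\bar E_he+|e|^2)$ have compactly supported
transforms. Each equals its convolution with a Schwartz function, so its
derivatives obey the same bound. Those of $W$ and $\Psi$ follow. If $U$ decayed
exponentially, $\hat U$ would be analytic and compactly supported, hence zero.

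The sources now satisfy $|f|\lesssim(1+|z|)^{-3}$. In the convolution with
(\ref{kernel}), the region $|z|>r/2$ contributes $O(r^{-5/2})$. Elsewhere
$|x-z|=r-z\cdot x/r+O(|z|^2/r)$, and
$\int\min(1,|z|^2/r)\,|f|\,dz=O(r^{-1/2})$. Therefore
\begin{equation}
s(D)f(x)=\frac{c_Q[s]}{r^{3/2}}\int\cos\Big(Qr-Q\frac{z\cdot x}{r}
-\frac{3\pi}{4}\Big)f(z)\,dz+O(r^{-2}).
\label{conv}
\end{equation}
For radial $f$ the integral equals $\hat f(Q)\cos(Qr-3\pi/4)$. So the tail
amplitudes are $c_Q$ times the jumps of the transforms. Since $n$ and $|e|^2$ are
integrable, their transforms do not jump. This gives $[\hat W]=-ib[\hat U]$,
$[\hat e]=a+p(Q+)[\hat W]$ and $(1+Q^2)[\hat U]=2\kappa\re(\bar E_h[\hat e])$,
whence $[\hat U]=A$. \hfill$\square$

\medskip
To pass from tails to forces we follow the projection method of
Refs.~\cite{Aranson,Ei,Zelik}. Our tails are not even integrable, so we prove the
estimates we need. Fix a stable LS and a number $N$. Let $X=(x_1,\dots,x_N)$ have
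mutual distances at least $R$, let a subscript $j$ denote translation to $x_j$,
and put $u_X=\sum_jU_j$. We allow $p$ to be replaced by $p+\delta p$, where
$\delta p$ is continuous, is supported in a fixed annulus around $q=0$, and need
not be radial. Set
\begin{gather*}
\varepsilon=\sup|\delta p|,\qquad\eta=R^{-3/2}+\varepsilon,\qquad
\zeta=R^{-1}+\varepsilon,\\
Z\xi=\sum_j\xi_j\cdot\nabla U_j,\qquad Yv=(\langle\Psi_j,v\rangle)_j,\qquad
\Phi(X)=-Y\cF(u_X).
\end{gather*}
By the implicit function theorem, a state close to some $u_X$ is locally uniquely
of the form $u_X+v$ with $Yv=0$. We call $X$ its \emph{centers}.

\medskip\noindent\textbf{Lemma.} \emph{There is $\beta>0$ such that, for small
$\zeta$, the following holds uniformly in $X$.}

\emph{(i) A solution starting within $\eta$ of $u_X$ has $\|v\|=O(\eta)$ and
$\dot X=\Phi+O(\eta\zeta)$, as long as the distances remain at least $R$.}

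\emph{(ii) The stationary states near the family $u_X$ correspond one to one to
the zeros of a vector field $\tilde\Phi$, which are their centers. This field is
continuous in $\delta p$ and equals $\Phi+O(\eta\zeta)$ in $C^1$. At a zero,
$\|v\|=O(\eta)$.}

\emph{(iii) At such a state, the spectrum in $\re z>-\beta$ consists of the $2N$
eigenvalues of a matrix $D\tilde\Phi+O(\eta^2)$.}

\smallskip\noindent\emph{Proof.} By Theorem 1, the product of two tails with
different centers is $O(R^{-3/2})$ in $H^2$ and $O(R^{-1})$ in $L^1$. Put
$L_X=D\cF(u_X)$ and subtract the equations of the isolated LS. Every remaining
term of $\cF(u_X)$ and of $L_X^*\Psi_j$ contains such a product, or a factor
$\delta p$. Hence, together with their derivatives in $X$,
\begin{equation}
\cF(u_X)=O(\eta),\qquad YL_X=O(\eta),\qquad YZ=I+O(R^{-1}).
\label{est}
\end{equation}
In particular $L_XZ=-D_X\cF(u_X)=O(\eta)$.

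Let $\tilde L_X=L_X-ZY$ and $0<2\beta<\min(\beta_0,1,\inf\lambda)$. For one
unperturbed LS, this operator has the eigenvalue $-1$ in place of $0$. It equals
$-\lambda(D)+\mathcal K$ with $\mathcal K$ compact, since each term of
$\mathcal K$ is of finite rank or combines $P$ with a decaying factor. A product
of two compact operators tends to zero in norm when one is translated far from the
other. It follows that $\tilde L_X=-\lambda(D)+\sum_j\mathcal K_j+o(1)$ as
$\zeta\to0$. With $\mathcal A_j=\mathcal K_j(z+\lambda(D))^{-1}$, it follows too
that
\[
1-\sum_j\mathcal A_j=\prod_j(1-\mathcal A_j)+o(1).
\]
This is uniform in $\re z\ge-2\beta$, because $\mathcal A_j$ is norm continuous
in $z$ and vanishes at infinity. Each factor has a bounded inverse in that half
plane, so the resolvent of $\tilde L_X$ is uniformly bounded there. As
$\tilde L_X-\nabla^2$ is uniformly bounded, we obtain
$\|e^{t\tilde L_X}\|\lesssim e^{-2\beta t}$.

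(i) With $Yv=0$, Eq.~(\ref{eq}) becomes
$\partial_tv=\tilde L_Xv+\cF(u_X)+Z\dot X+O(\|v\|^2)$. Applying $Y$ and using
(\ref{est}) gives
\[
\big(I+O(R^{-1}+\|v\|)\big)\dot X=\Phi+O(\eta\|v\|+\|v\|^2).
\]
Thus $X$ moves slowly while $v$ is small. On time intervals of a fixed large
length, the propagator of $\tilde L_{X(t)}$ is then close to the frozen one, so it
decays as $e^{-\beta t}$. Duhamel's formula closes the bound $\|v\|=O(\eta)$.

(ii) Since $\tilde L_X^{-1}$ is bounded, the equation $\cF(u_X+v)=ZYv$ has a
unique small solution $v(X)$, by contraction. By (\ref{est}), both $v$ and $D_Xv$
are $O(\eta)$. Put $\tilde\Phi=-Yv$, so that
\begin{equation}
\cF(u_X+v)+Z\tilde\Phi=0 .
\label{LS}
\end{equation}
The zeros of $\tilde\Phi$ are exactly the stationary states with $Yv=0$. Applying
$Y$ gives $YZ\tilde\Phi=\Phi+O(\eta^2)$ in $C^1$.

(iii) Let $L_*$ be the linearization and $\tilde L_*=L_*-ZY$. Then
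$\tilde L_*=\tilde L_X+O(\eta)$ and $\tilde L_*Z=-Z+O(\zeta)$. By the
Weinstein-Aronszajn formula for finite rank perturbations \cite{Kato}, the
spectrum in $\re z>-\beta$ is given, with multiplicity, by the zeros of
\[
\det\big(I-Y(z-\tilde L_*)^{-1}Z\big)=(z+1)^{-2N}\det\big(zI+O(\zeta)\big).
\]
By Rouch\'e's theorem there are $2N$ zeros, all $O(\zeta)$. The resolvent of $L_*$
is uniformly bounded on $|z|=\beta/2$, and so is the associated spectral
projection $\Pi$. Put $T=D_X(u_X+v)=-Z+O(\eta)$. Differentiating (\ref{LS}) at the
zero gives $L_*T=T\,D\tilde\Phi+O(\eta^2)$. In particular $L_*T=O(\eta)$, so
$\Pi T=T+O(\eta)$. The columns of $\Pi T$ thus form a well conditioned basis of
the range of $\Pi$, in which $L_*$ has the stated matrix. \hfill$\square$

\medskip
We also use the principle of linearized stability \cite{Henry,Pruess}. Suppose a
smooth manifold of stationary states has as tangent space the whole generalized
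kernel, and the remaining spectrum lies in the open left half plane. Then nearby
solutions stay near it and converge exponentially to one of its points. An
eigenvalue with positive real part implies instability.

\medskip\noindent\textbf{Theorem 2.} \emph{For a stable LS and a round mask, the
distance between two widely separated LS evolves, in the sense of the Lemma, as}
\begin{equation}
\frac{dR}{dt}=2\Gamma\,\frac{\sin(QR-3\pi/4)}{R^{3/2}}+O(R^{-2}),\qquad
\Gamma=2\kappa c_Q\re\big(a\,g(Q+)\big).
\label{force}
\end{equation}
\emph{If $\Gamma\ne0$, the widely separated stationary pairs form, up to rigid
motions, a single infinite sequence with}
\begin{equation}
QR_n=\left(n+\tfrac34\right)\pi+O(n^{-1/2}).
\label{ladder}
\end{equation}
\emph{The bond has the eigenvalue $2(-1)^n\Gamma QR_n^{-3/2}+O(n^{-2})$. The pair
is asymptotically stable up to rigid motions if $(-1)^n\Gamma<0$, and unstable
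otherwise.}

\smallskip\noindent\emph{Proof.} We have $w(U_1+U_2)=W_1+W_2+W_1W_2/b$. With
$h=P(W_1W_2)/b=O(R^{-3/2})$,
\[
\cF(u_X)=2\kappa\re\big[\bar e_1e_2+(\bar E_h+\bar e_1+\bar e_2)h\big]
+\kappa|h|^2 .
\]
Take $x_1-x_2=\mathbf R=(R,0)$. By symmetry $\Phi_1=-\Phi_2=(F(R),0)$, and
likewise for $\tilde\Phi$. The terms $\Psi_1\bar e_2h$ and $\Psi_1|h|^2$ have
integrals $O(R^{-3})$, so that, in $C^1$,
\[
F=-2\kappa\re\int\Big[(\bar e\Psi^1)(z)\,e(z+\mathbf R)
+b^{-1}(W\chi^1)(z)\,W(z+\mathbf R)\Big]dz+O(R^{-3}).
\]
The weights $\bar e\Psi^1$ and $W\chi^1$ are odd and $O(|z|^{-3})$. Insert
(\ref{tail}) and split the integral as for (\ref{conv}). Writing
$f^{\rm s}=\int f\sin(Qz_1)\,dz$, we get
$F=\Gamma R^{-3/2}\sin(QR-3\pi/4)+O(R^{-2})$ with
\[
\frac{\Gamma}{2\kappa c_Q}=\re\big[a(\bar e\Psi^1)^{\rm s}\big]
+A\re\big[-ibp(Q+)(\bar e\Psi^1)^{\rm s}-i(W\chi^1)^{\rm s}\big].
\]
By the equation for $\Psi$ in (\ref{system}), the last real part is
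$\lambda(Q+)\Psi^{\rm s}_+/2\kappa$, where
$\Psi^{\rm s}_+=i\hat\Psi^1(Q+,0)$ is real. Using (\ref{amp}), the right hand side
becomes $\re\{a[(\bar e\Psi^1)^{\rm s}+\bar E_h\Psi^{\rm s}_+]\}=\re(a\,g(Q+))$.
For $F'$, an integration by parts moves the derivative onto the weights, which
keep their decay. This gives $F'=\Gamma QR^{-3/2}\cos(QR-3\pi/4)+O(R^{-2})$.

Here $\eta\zeta=R^{-5/2}$, so part (i) of the Lemma gives (\ref{force}). By part
(ii) there is exactly one zero near each large zero of the sine, and no other,
which is (\ref{ladder}). Rigid motions of the centers produce a smooth
three-dimensional manifold of stationary states. The matrix in part (iii) thus has
three independent null vectors, and its fourth eigenvalue is its trace,
$2F'(R_n)+O(R_n^{-5/2})$. \hfill$\square$

\medskip
The amplitudes do not vanish identically. Take the LS of the Proposition and a
radius $Q$ at which $g\hat W\ne0$. Add to $p$ a smooth radial bump, cut off at $Q$,
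where it has a small complex height $t$. The LS persists. By (\ref{system}),
$\hat W(Q-)$ and $g(Q+)$ are continuous in $t$, so $a=t\hat W(Q)+o(t)$. Along all
but finitely many directions of $t$ we then have $\Gamma\ne0$. We also have
$A\neq0$ if $\theta\ne45^\circ$, since then $E_h\ne0$.

When $A$ and $\Gamma$ are not zero, the far tail has wavenumber exactly $Q$, and
successive stable pairs differ asymptotically by one tail wavelength $2\pi/Q$.
These are the two laws measured with narrow apertures in Ref.~\cite{Ramazza}. The
exponential force used there cannot, however, be the law at large distance.
Moreover, Eq.~(\ref{ladder}) fixes the positions themselves: in units of $2\pi/Q$,
the stable distances have fractional part tending to $3/8$ if $\Gamma<0$ and to
$7/8$ if $\Gamma>0$.

The rule of one wavelength has an exception that can be tested. At
$\theta=45^\circ$ and $\varphi_h=\varphi_0=\pi$ the background is dark, $E_h=0$.
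The intensity $|e|^2$ then has rings spaced by $\pi/Q$, and for $\Gamma\ne0$ the
distant stable pairs are \emph{two} rings apart.

We now let the mask depart from a round shape. Binding through an echo of the pulse
is known in one dimension \cite{Javaloyes,Nimmesgern}. In the plane, shaped echoes
give full control. The difficulty is that a mask acts in the same way on all pairs
with the same separation vector, and many of these vectors may coincide or nearly
coincide, as in a slightly distorted lattice.

\medskip\noindent\textbf{Theorem 3.} \emph{Take a stable, steerable LS for a round
mask, and fix $N\ge2$, $\sigma>0$ and $D>0$. There are $R_*,\gamma_*>0$ such that
the following holds for every configuration $X^*$ with mutual distances at least
$R_*$. In each part, $\gamma\ge\gamma_*$, and $\delta p$ is supported where
$p\ne0$ and satisfies $|\delta p|\le\sigma$.}

\emph{(a) For every real $V$ with $\|V\|_{C^2(\R^2)}\le1$, there are $\gamma$ and
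$\delta p$ such that the solutions starting at $u_X$ obey}
\[
\Big|\dot x_j+\gamma\sum_{k\ne j}\nabla V(x_j-x_k)\Big|\le\sigma\gamma
\]
\emph{as long as $|x_j-x_j^*|\le D$ for all $j$.}

\emph{(b) There are $\gamma$ and $\delta p$ for which a stationary state within
$\sigma$ of $u_{X^*}$ has its centers exactly at $X^*$. It is asymptotically stable
up to translations, and its $2N-2$ nonzero slow eigenvalues lie within
$\sigma\gamma$ of $-N\gamma$.}

\smallskip\noindent\emph{Proof.} The mask adds to $\cF(u_X)$ the term
$2\kappa\re[\overline{(E_h+Pw)}\,\delta P\,w]+O(\varepsilon^2)$, with $w=w(u_X)$.
In $L^2$ we have $\Psi_j\overline{(E_h+Pw)}=G_j+O(R^{-3/2})$ and
$w=\sum_kW_k+O(R^{-3/2})$. Plancherel's formula then gives, in $C^1$,
\begin{equation}
\begin{aligned}
\Phi_j&=-\sum_{k=1}^N\nabla V_{\delta p}(x_j-x_k)+O(R^{-3/2}+\varepsilon^2),\\
V_{\delta p}(x)&=2\kappa\re\int\frac{g\hat W}{|q|}\,\delta p(q)\,e^{iq\cdot x}
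\frac{dq}{(2\pi)^2}.
\end{aligned}
\label{pot}
\end{equation}

By (\ref{system}), $g$ and $\hat W$ are continuous away from $|q|=0,Q$. So there is
an open disk $\Omega$, away from these radii, on which $p\,g\hat W\ne0$. Let
$\mathcal B$ be the space of real parts of inverse transforms of functions in
$C_c^\infty(\Omega)$. Each element of $\mathcal B$ is a Schwartz function of the
form $V_{\delta p}$. Translating it by $d$ multiplies $\delta p$ by
$e^{-iq\cdot d}$, which \emph{leaves $|\delta p|$ unchanged}.

The space $\mathcal B$ is dense in $C^2$ of any closed disk. Indeed, a real
distribution of compact support that annihilates $\mathcal B$ has an entire
transform vanishing on an open set, so it is zero. In particular, the gradient and
the Hessian of an element of $\mathcal B$ can be prescribed exactly, and linearly,
at finitely many points.

Suppose the theorem fails. Then, for each $n$, it fails with $R_*=n$ and
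$\gamma_*=1/n$ at some configuration $X^{(n)}$, and in case (a) for some potential
$V^{(n)}$. Put $d_{jk}=x^{(n)}_j-x^{(n)}_k$ for $j\neq k$. Along a subsequence, each
difference $d_{jk}-d_{j'k'}$ either converges or tends to infinity. Group the
ordered pairs into classes $\nu$, within which the differences converge. Choose a
representative $d_\nu$ in each class, and let $o_{jk}=\lim(d_{jk}-d_\nu)$. We use
masks with
\[
V_{\delta p}=\gamma\sum_\nu V_\nu(\,\cdot-d_\nu),\qquad V_\nu\in\mathcal B,
\]
where the $V_\nu$ do not depend on $n$. Then $\varepsilon\lesssim\gamma$ uniformly
in $n$. As $n\to\infty$, each pair feels only the term of its own class, and the
self-force $k=j$ in (\ref{pot}) disappears. The remaining errors, including those
of the Lemma, are $O(\gamma^2)+o(1)$. It suffices to obtain (a) and (b) for one
small $\gamma$ and all large $n$ in a subsequence.

For (a), take a disk containing all points within $2D+1$ of the $o_{jk}$. By the
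Arzel\`a-Ascoli theorem, $V^{(n)}(d_\nu+\cdot)$ converges in $C^1$ on this disk
along a further subsequence. Choose $V_\nu$ within $\sigma/4N$ of the limit, and
apply part (i) of the Lemma.

For (b), assign a vector $f_\nu\in\R^2$ to each class. We claim that the map
\begin{equation}
(f_\nu)\longmapsto\Big(\sum_{k\ne j}f_{\nu(j,k)}\Big)_{j=1}^N
\label{onto}
\end{equation}
is onto $\R^{2N}$. Otherwise there are real numbers $t_j$, not all zero, with
$\sum_{(j,k)\in\nu}t_j=0$ for every class. Modulo bounded sequences, the sequences
$(x_j^{(n)})_n$ are $N$ distinct vectors of a real vector space. Choose a linear
functional that separates them, and number them so that its values $\ell_j$
increase. The difference $\ell_j-\ell_k$ is constant on each class. Let $J$ be the
largest index with $t_J\ne0$. If $J>1$, then $(J,1)$ is the only pair of its class
whose first index has $t_j\neq0$, because $j\le J$ and
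$\ell_j-\ell_k=\ell_J-\ell_1$ force $(j,k)=(J,1)$. If $J=1$, the same is true of
$(1,2)$. In both cases $t_J=0$, a contradiction which proves the claim.

Let $y\mapsto f_\nu(y)$ be a linear right inverse of (\ref{onto}). Choose $V_\nu$,
affine in $y$, with gradient $f_\nu(y)$ and Hessian equal to the identity at every
point $o_{jk}$ of its class. Uniformly for $|y|\le1$, at $X^{(n)}$,
\begin{align*}
\tilde\Phi/\gamma&=-y+O(\gamma)+o(1),\\
(D\tilde\Phi\,\xi)_j/\gamma&=-\sum_{k\ne j}(\xi_j-\xi_k)
+\big(O(\gamma)+o(1)\big)|\xi| .
\end{align*}
For small $\gamma$ and large $n$, the continuous map $y\mapsto y+\tilde\Phi/\gamma$
sends the unit ball into itself. By Brouwer's theorem it has a fixed point, and for
that mask $\tilde\Phi(X^{(n)})=0$ exactly. The leading matrix in the second line is
symmetric, with the eigenvalue $0$ twice and $-N$ with multiplicity $2N-2$. By part
(iii) of the Lemma, the slow eigenvalues divided by $\gamma$ are as close to these
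as we wish. The two near zero are exactly zero, by translation invariance.
Linearized stability completes the proof. \hfill$\square$

\medskip
Equation (\ref{pot}) also shows that the result is sharp in two respects. At first
order, a weak mask can only add pair forces that are gradients, and part (a)
realizes all of them. The potential need not be even, so action and reaction need
not balance. Further, if the LS is not steerable, no weak change inside the aperture
adds any force at first order, so that hypothesis is the natural one. Combined with
the Proposition, Theorem 3 gives parameters of Eq.~(\ref{model}) for which its
conclusions hold with no unproved assumption.

Some limits should be stated. For the plain iris at the parameters of
Ref.~\cite{Ramazza}, we have not proved that the observed LS is stable in our sense,
nor that $A$ and $\Gamma$ are nonzero. There these remain hypotheses on a single LS.
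Theorems 1 and 2 are asymptotic, and do not describe the first few rings or bound
states. In particular, we do not derive the saturation of the tail wavenumber that
was seen for wide apertures. A plausible reading is that $a$, which is proportional
to the spectrum at the rim, then becomes too small to detect. Finally, $R_*$ and
$\gamma_*$ are not explicit, and a larger cluster requires finer fringes in the mask.

In conclusion, we have obtained the tails and the pair force generated by the edge of
a Fourier aperture, with their amplitudes and phases, and have located the distant
bound states and determined their stability. We have also shown that the tunability
offered by the Fourier plane goes well beyond the choice of one length. At large
separations, weak masks reproduce any pair potential and bind any prescribed
arrangement of localized structures.

\end{document}
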